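# Dilute spherical Proca stars are unstable: a growing quadrupolar mode at arbitrarily small mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spherical Proca stars (PSs) on the fundamental branch are radially stable, and their Newtonian limit is found numerically to be mode stable against non-radial perturbations too. Yet the relativistic models evolved so far lose their spherical symmetry. We prove that an instability persists down to arbitrarily small mass. Every fundamental spherical PS with small enough central redshift has a smooth, localized, exponentially growing solution of the full linearized Einstein–Proca equations. This mode is polar, quadrupolar and not pure gauge. Its growth rate is real and at least $c\,\mu(G\mu M)^3$, where $\mu$ is the field mass, $M$ the ADM mass and $c>0$ a universal constant. For any fundamental PS with $2m(r)/r\le1/4$, we also obtain a sufficient condition for instability: the negativity of one explicit integral.

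***Introduction.*** If dark matter contains a light spin 1 particle, it can condense into gravitating solitons [1]. Their relativistic versions, PSs, were constructed numerically by Brito, Cardoso, Herdeiro and Radu [2], who found the spherical ones to be radially stable between the Newtonian limit and the maximal mass.

Non-radial perturbations behave differently. Herdeiro *et al.* [3] evolved four spherical PSs without symmetry assumptions and saw them decay into prolate stars. The Newtonian limit of a spherical PS, the "hedgehog", is instead found to be mode stable [4]. Diez-Tejedor *et al.* [5] reconciled these findings with evolutions in which the lifetime grows rapidly as the Newtonian limit is approached. Finitely many evolutions cannot decide, however, whether the instability switches off at some small mass.

In this letter we prove that it does not. To our knowledge this is the first proof that radially stable PSs are unstable, and the first rigorous bound on a growth rate.

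We split the canonical energy into kinetic and potential parts, as Hollands, Prabhu and Wald did for black holes [6], and use a convexity argument going back to Laval, Mercier and Pellat [7]. The sign pattern we exploit is that of the Jones–Grillakis criterion for Schrödinger solitons [8]. The main new ingredient is the positivity of the kinetic energy. This is delicate, because the kinetic energy has a null direction at Newtonian order.

***Einstein-(complex)-Proca theory.*** In units $4\pi G=\mu=1$ the Lagrangian of [2] is
$$\tfrac14R-\tfrac14\mathcal F_{\mu\nu}\bar{\mathcal F}^{\mu\nu}-\tfrac12\mathcal A_\mu\bar{\mathcal A}^\mu .$$
Let $\gamma,\alpha,\beta$ be the spatial metric, lapse and shift. Write the spatial part of $\mathcal A$ as $ie^{-iwt}\mathbf a$ and its conjugate vector density as $e^{-iwt}\mathbf e$. After Gauss' law eliminates the normal component of $\mathcal A$, canonical coordinates and momenta are
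$$X=(\gamma,\mathrm{Re}\,\mathbf a,\mathrm{Re}\,\mathbf e),\qquad \Pi=(\pi,\mathrm{Im}\,\mathbf e,\mathrm{Im}\,\mathbf a).$$
Denote their integrated pairing by $\langle\cdot,\cdot\rangle$. Up to the ADM surface term, the Hamiltonian is
$$H=\int\big[\alpha\,\mathcal C-w\,\mathrm{Re}(\bar{\mathbf a}\cdot\mathbf e)\big]+\langle\mathcal L_\beta X,\Pi\rangle, \tag{1}$$
$$\mathcal C=\frac{4}{\sqrt\gamma}\Big[\pi\cdot\pi-\tfrac12(\mathrm{tr}\,\pi)^2\Big]+\sqrt\gamma\Big[-\tfrac14{}^{(3)}\!R+\tfrac12\big(|\mathbf a|^2+|\mathrm{curl}\,\mathbf a|^2+|\mathbf e|^2+|\mathrm{div}\,\mathbf e|^2\big)\Big].$$
Inside norms, $\mathbf e$ stands for the vector $\mathbf e/\sqrt\gamma$, which we identify with a 1-form. Note that $\mathcal C$ is even in $\Pi$.

***Spherical PSs.*** As in [2], the metric and the potential are
$$-\sigma^2N\,dt^2+\frac{dr^2}{N}+r^2d\Omega_2,\qquad N=1-\frac{2m(r)}r,\qquad \mathcal A=e^{-iwt}(f\,dt+ig\,dr).$$
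A *fundamental PS* is a smooth solution on $\mathbb R\times\mathbb R^3$ such that:

- $N>0$, $\sigma>0$, $\sigma(\infty)=1$ and $0<w<1$;
- the Proca field and its derivatives decay exponentially;
- $g>0$ for $r>0$.

Put $M=m(\infty)$ and $\delta=1-\sigma(0)$. On the branch found in [2], $\delta\to0$ in the Newtonian limit.

The lapse is $\alpha=\sigma\sqrt N$, and $ds=dr/\sqrt N$ defines the proper radial distance. Introduce
$$k=\frac w\alpha,\qquad \kappa=k^2-1,\qquad E=\frac{\sigma Ng}{w}=ru,\qquad D=\frac{\sqrt N}{r^2}(r^2E)'=\sqrt N(3u+ru').$$
The star has $\Pi=0$, $\beta=0$, $\mathbf e=E\,ds$, $\mathbf a=kE\,ds$ and $\mathrm{div}\,\mathbf e=D$. Its radial pressure and energy density are $p=\frac12(\kappa E^2+D^2)$ and $\rho=p+E^2$. The field equations of [2] become
$$m'=r^2\rho,\qquad \frac{\sigma'}\sigma=\frac{r(\rho+p)}N,\qquad (\alpha D)'=-\sigma\kappa E. \tag{2}$$
With $\Theta=2m/r^3-E^2$, they imply
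$$(\sigma N)'=\sigma r\Theta,\qquad (r^2\sqrt N\alpha')'=\sigma r^2(E^2+2D^2), \tag{3}$$
$$(\alpha^2p)'=-\alpha\alpha'E^2-2\alpha^2\kappa E^2/r, \tag{4}$$
$$(\sigma Nr^4u')'=-\sigma r^4(\kappa+3\Theta)u. \tag{5}$$

A *growing quadrupolar mode* is a solution of the linearized Einstein–Proca equations of the form
$$\delta g_{\mu\nu}=e^{\lambda t}\hat h_{\mu\nu},\qquad \delta\mathcal A_\mu=e^{(\lambda-iw)t}\hat B_\mu,\qquad\lambda>0,$$
which is not pure gauge, and whose profiles $\hat h,\hat B$ are time independent, smooth, exponentially decaying and polar with $\ell=2$.

**Theorem.**

*(A) A fundamental PS has a growing quadrupolar mode if $2m/r\le\frac14$ everywhere and the number $V_0$ in Eq. (18) is negative.*

*(B) There are universal constants $\delta_0,c>0$ such that every fundamental PS with $\delta\le\delta_0$ meets both conditions, and has such a mode with $\lambda\ge cM^3$.*

***Bounds on the profiles.*** Eq. (5) gives $u(0)>0$, since otherwise $u\equiv0$. By (3), $\alpha$ increases, so $\kappa$ decreases strictly to $w^2-1<0$.

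Wherever $\kappa\le0$, Eq. (2) and $D(\infty)=0$ force $D<0$. Since $D(0)>0$, $\kappa$ is positive at the origin and has a single zero $r_*$. For $r\ge r_*$, the function $P_0=r^2E$ decreases and $u'<0$.

For $r\le r_*$ we have $p\ge0$, and (4) shows that $p$ decreases. As $\rho\ge p$, this gives
$$E^2\le\rho,\qquad p\le3m/r^3\qquad(r\le r_*). \tag{6}$$
Define
$$v=-\frac{Nu'}{ru},\qquad Z=v+\frac{3m}{r^3}.$$

**Lemma 1.** *If $2m/r\le\frac14$ everywhere, then $E^2\le6m/r^3$ and $5Z\ge\max(\kappa,0)$.*

*Proof.* The hypothesis says that $m/(rN)\le1/6$. From (2) and (5),
$$rZ'=\kappa-5Z+\frac{12m}{r^3}+3p+\frac{r^2v}{N}(v-\rho-p). \tag{7}$$
Consider first $r\le r_*$. Evaluating (7) at the origin gives $Z(0)>0$. At a first zero of $Z$ we would have $v<0$, hence $Z'>0$, which is impossible. Thus $Z>0$, and so $ru'/u\le3m/(rN)\le\frac12$. Therefore
$$(r^3E^2)'=r^2E^2(5+2ru'/u)\le6m',$$
which gives the first bound.

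With (6) it follows that $\rho+p=2p+E^2\le12m/r^3$. The last term of (7) is then at least $-r^2(\rho+p)^2/(4N)\ge-6m/r^3$. Hence $(r^5Z)'\ge r^4\kappa$, and $5Z\ge\kappa$ because $\kappa$ decreases.

For $r\ge r_*$, the function $r^3E^2=P_0^2/r$ decreases, $v>0$ and $\kappa\le0$. Both bounds persist. ∎

***Dilute PSs.*** From now on $\lesssim$, $\asymp$ and $O(\cdot)$ involve only universal constants, and $c$ denotes positive universal constants. Radial integrals without limits run over $(0,\infty)$. Let
$$\Phi(r)=\int_r^\infty\frac{m}{\tilde r^2}\,d\tilde r,\qquad \mathcal W=\int\frac{m^2}{r^2}\,dr=\int m'\Phi\,dr .$$

**Lemma 2.** *For small $\delta$, the quantities $\kappa$, $rk'$, $1-\sigma$, $m/r$, $\Phi$ and $M^2$ are $O(\delta)$, and*
$$E^2+D^2+u^2\lesssim\frac m{r^3}e^{-cMr},\qquad\mathcal W\gtrsim M^3, \tag{8}$$
$$\int r^2(D^2+u^2+r^2u'^2)\,dr\lesssim\mathcal W. \tag{9}$$

*Proof.* We have $1-\delta\le\alpha\le\sigma\le1$. Also $1-\delta<w<1$, since $\kappa(0)>0$. Thus $\kappa=O(\delta)$.

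Comparing (2) with (3) gives $r^2\sqrt N\alpha'\asymp m$. Hence $m/r\le\Phi\lesssim\int\alpha'dr=\delta$, and $-\kappa'\asymp-k'\asymp m/r^2$. In particular Lemma 1 applies.

For $r\le r_*$, (6) gives $D^2\le6m/r^3$. For $r\ge r_*$, $E$ decreases, so integrating (4) gives $\alpha^2p(r)\le\int_r^\infty\alpha\alpha'E^2\lesssim\delta E(r)^2$. Thus $D^2\lesssim\delta E^2$ there. Finally, $r^3u=\int_0^r\tilde r^2D/\sqrt N\lesssim(r^3m)^{1/2}$ by Cauchy–Schwarz. Altogether
$$E^2+D^2+u^2\lesssim m/r^3 .$$
In particular $rm'\lesssim m$, so $m(2r)\lesssim m(r)$.

Next we locate the edge of the star. The function $P_0$ is a positive solution of $(\sigma NP_0'/r^2)'+\sigma\kappa P_0/r^2=0$. Hence
$$\int\sigma(N\chi'^2-\kappa\chi^2)\,r^{-2}dr\ge0$$
for every test function $\chi$. A bump on $(r/2,r)$ gives $\kappa(r)\le C_0/r^2$. The estimate for $\kappa'$ gives $\kappa(2r)\le\kappa(r)-c_0m(r)/r$. Here $C_0$ and $c_0$ are universal.

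Define $R$ by $c_0R\,m(R)=C_0+1$. Then $\kappa\le-R^{-2}$ for $r\ge2R$. Moreover $R^{-2}\lesssim\delta$, because $m(R)\lesssim\delta R$.

For $r\ge2R$ the function
$$-\frac{\sigma NP_0'}{r^2}=\int_r^\infty\frac{\sigma|\kappa|P_0}{\tilde r^2}\,d\tilde r$$
is positive and decreasing. Its value at $r+R$ is $\gtrsim P_0(r+2R)/(Rr^2)$. Therefore $P_0(r)-P_0(r+R)\gtrsim P_0(r+2R)$, and so $P_0(r)\ge(1+c)P_0(r+2R)$.

Since $P_0(2R)^2\lesssim R\,m(2R)\lesssim1$, we obtain
$$E^2+D^2+u^2\lesssim r^{-4}e^{-cr/R}\qquad(r\ge2R).$$
It follows that $M\asymp m(R)\asymp1/R$. This proves $M^2=O(\delta)$ and the first part of (8). The second follows from $\mathcal W\ge m(R)^2/R$.

Finally, multiply the last equation of (2) by $P_0$ and integrate:
$$\int\sigma\kappa r^2E^2dr=\int\sigma r^2D^2dr=\int\sigma Nr^2(3u+ru')^2dr. \tag{10}$$
The left side is $\lesssim\mathcal W$, because $\kappa\le\kappa-\kappa(\infty)\lesssim\Phi$ and $r^2E^2\lesssim m'$. Integration by parts gives $\int r^2(3u+ru')^2=\int r^4u'^2$, and Hardy's inequality gives $\int r^2u^2\le\frac49\int r^4u'^2$. These prove (9). ∎

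***Perturbations.*** Fix a real $\ell=2$ harmonic $Y$ with $\int Y^2d\Omega=1$. All perturbations below are polar and built from $Y$; the dynamics preserves this sector. A perturbation is *regular* if it is smooth and all its derivatives are square integrable on each slice. For such perturbations, integration by parts produces no boundary terms.

Write $\delta X=x=(h,\delta a,\delta e)$ and $\delta\Pi=y=(\pi,e,a)$. The linearized equations are
$$\dot x=\mathcal Ky+\mathcal L_\beta X,\qquad\dot y=-\mathcal Vx-C^*\delta\alpha,$$
with the constraints $Cx=0$ and $\langle\mathcal L_\xi X,y\rangle=0$ for all spatial $\xi$. Here $C$ is the linearization of $\mathcal C$, and $\mathcal K,\mathcal V$ are the Hessians of (1) in $\Pi$ and in $X$. They define symmetric bilinear forms $K$ and $V$, the kinetic and potential energies. Explicitly,
$$K(y)=8\int\frac\alpha{\sqrt\gamma}\Big[\pi\cdot\pi-\tfrac12(\mathrm{tr}\,\pi)^2\Big]+q(a,e), \tag{11}$$
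$$q(a,e)=\int\alpha\sqrt\gamma\,\big[|a|^2+|\mathrm{curl}\,a|^2+|e|^2+(\mathrm{div}\,e)^2-2k\,a\cdot e\big].$$

Call $x$ or $y$ *admissible* if it is regular and obeys its constraint. For a regular solution and admissible $\tilde x,\tilde y$,
$$\langle\dot x,\tilde y\rangle=K(y,\tilde y),\qquad\langle\tilde x,\dot y\rangle=-V(x,\tilde x). \tag{12}$$
Taking $\tilde y=\dot y$ and $\tilde x=\dot x$ shows that $K(y)+V(x)$ is conserved.

An infinitesimal diffeomorphism with normal component $\nu$ changes $y$ by $-C^*\nu$. If it is time independent and purely normal, it produces the stationary solution $x=0$, $y=-C^*\nu$. Hence $C^*\nu$ is admissible for regular $\nu$, and (12) gives
$$K(C^*\nu,\tilde y)=0,\qquad\langle\tilde x,C^*\nu\rangle=0. \tag{13}$$

We need $V$ only for conformal metric perturbations. Take $\Pi=0$, the metric $\psi^4\gamma$ and the lapse $\alpha/\psi$. In terms of the background geometry, the density $\alpha\mathcal C$ becomes
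$$\alpha\sqrt\gamma\Big[2\Delta\psi-\rho\psi+\frac{|\mathbf e|^2+|\mathrm{curl}\,\mathbf a|^2}{2\psi^3}+\frac{\psi|\mathbf a|^2}2+\frac{(\mathrm{div}\,\mathbf e)^2}{2\psi^7}\Big]. \tag{14}$$
Its first variation gives
$$C(4\chi\gamma,\delta a,\delta e)=\sqrt\gamma\,\big[-2L\chi+\mathbf e\cdot\delta e+\mathbf a\cdot\delta a+D\,\mathrm{div}\,\delta e\big],\qquad L=-\Delta+E^2+2D^2. \tag{15}$$

***A deformation with negative energy.*** Consider
$$x_0=(4\varphi(r)Y\gamma,\ \delta a,\ \delta e),\qquad\delta e=EY\,ds+\tfrac12rE\,dY,\qquad\delta a=k\,\delta e. \tag{16}$$
The matter part is smooth at the origin, because $\delta e=u\,[\frac12d(r^2Y)+(N^{-1/2}-1)Yr\,dr]$. Also $\mathrm{div}\,\delta e=(D-3u)Y$. By (15), the constraint $Cx_0=0$ reads
$$-\frac{\sqrt N}{r^2}(r^2\sqrt N\varphi')'+\Big(\frac6{r^2}+E^2+2D^2\Big)\varphi=\rho-\tfrac32uD. \tag{17}$$
The operator is coercive, so there is a unique finite-energy solution, and $\varphi Y$ is smooth. At large $r$, Eq. (17) is the $\ell=2$ Laplace equation on a Schwarzschild slice, up to exponentially small terms. Thus $\varphi=O(r^{-3})$, and $x_0$ is admissible.

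Since the background is a critical point and $Cx_0=0$, varying the lapse does not affect the second variation. We can therefore compute $V_0=V(x_0)$ from (14), with $\psi=1+\epsilon\varphi Y$:
$$V_0=q_0+\int\sigma r^2\Big\{(6E^2+28D^2)\varphi^2+2\varphi\big[(k^2-3)E^2-7D(D-3u)\big]\Big\}dr, \tag{18}$$
$$q_0=q(\delta a,\delta e)=\int\sigma\Big\{-\tfrac52\kappa r^2E^2+r^2(D-3u)^2+6\big[\tfrac12\sqrt N(krE)'-kE\big]^2\Big\}dr.$$

**Lemma 3.** *For small $\delta$, $V_0\le-\big(\frac4{25}-O(\delta)\big)\mathcal W$.*

*Proof.* By Lemma 2, both $D-3u$ and $r^{-1}[\sqrt N(krE)'-2kE]$ equal $ru'+O(\delta)(u+r|u'|)$. By (9), the last two terms of $q_0$ add up to $\frac52\int r^4u'^2+O(\delta\mathcal W)$. By (9) and (10), the first term is $-\frac52\int r^4u'^2+O(\delta\mathcal W)$. Thus $q_0=O(\delta\mathcal W)$.

The right side of (17) is $O(\delta/r^2)$, so the maximum principle gives $\varphi=O(\delta)$. Let
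$$\mathcal G(\varphi,\chi)=\int(r^2\varphi'\chi'+6\varphi\chi)\,dr,\qquad\mathcal G(\chi)=\mathcal G(\chi,\chi).$$
For $\chi$ vanishing at infinity, $\int m'|\chi|\le\int m|\chi'|\le(\mathcal W\mathcal G(\chi))^{1/2}$. Test (17) against $\chi=\varphi$ or $\chi=\Phi$, both of which are $O(\delta)$. Using (9),
$$\mathcal G(\varphi,\chi)=\int m'\chi\,dr+O(\delta)\big[\mathcal W+\mathcal G(\varphi)+\mathcal G(\chi)\big].$$
The choice $\chi=\varphi$ gives $\mathcal G(\varphi)\lesssim\mathcal W$ and $\int m'\varphi=\mathcal G(\varphi)+O(\delta\mathcal W)$.

Hardy's inequality $\int\Phi^2\le4\int r^2\Phi'^2=4\mathcal W$ gives $\mathcal G(\Phi)\le25\mathcal W$. The choice $\chi=\Phi$ then gives $\mathcal G(\varphi,\Phi)=(1+O(\delta))\mathcal W$. By Cauchy–Schwarz, $\mathcal G(\varphi)\ge(\frac1{25}-O(\delta))\mathcal W$.

The integral in (18) equals $-4\int m'\varphi$, up to an error bounded by a constant times
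$$\delta\int m'|\varphi|\,dr+\delta\int r^2(D^2+u^2)\,dr\lesssim\delta\mathcal W.$$
This proves the lemma. ∎

***Positivity of the kinetic energy.*** In this section we assume only that $2m/r\le\frac14$. Write
$$a=a_1Y\,ds+b\,dY,\qquad e=\frac P{r^2}Y\,ds+e_2\,dY,$$
and denote $d/ds$ by a subscript $s$. Set
$$\Lambda=r^2+6,\qquad S=\sqrt6\,rb,\qquad\hat a=\frac{6b_s+kP}\Lambda,\qquad\hat e=\frac{P_s+kr^2b}\Lambda .$$

**Lemma 4.**
$$q(a,e)\ge\int\alpha\Big[\Lambda(a_1-\hat a)^2+\frac{6\Lambda}{r^2}(e_2-\hat e)^2+\frac{4m}{r\Lambda^2}(P^2+S^2)\Big]ds. \tag{19}$$

*Proof.* By density we may take $a,e$ of compact support. Smoothness gives $P,S=O(r^2)$ at the origin, which removes all boundary terms there. After the angular integration,
$$q=\int\alpha\Big[r^2a_1^2+6b^2+6(b_s-a_1)^2+\frac{P^2}{r^2}+6e_2^2+\frac{(P_s-6e_2)^2}{r^2}-2k(a_1P+6be_2)\Big]ds .$$
Completing the squares in $a_1$ and $e_2$ produces the first two terms of (19), with remainder
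$$q_1=\int\alpha\Big[\frac{P_s^2+6r^2b_s^2-12k(bP)_s}\Lambda+\Big(\frac1{r^2}-\frac{k^2}\Lambda\Big)(P^2+S^2)\Big]ds .$$
Substitute $\sqrt6\,rb_s=S_s-\sqrt NS/r$ and integrate by parts. We use $\alpha k=w$, and $(\alpha\sqrt N)_s=\alpha r\Theta$ from (3). The result is
$$q_1=\int\alpha\Big[\frac{P_s^2+S_s^2}\Lambda+\Big(\frac1{r^2}-\frac{k^2}\Lambda\Big)(P^2+S^2)+\frac{(\Lambda\Theta-2N)S^2-4\sqrt6\,k\sqrt N\,PS}{\Lambda^2}\Big]ds .$$

The positive background function $P_0$ bounds the derivative terms. For $\chi=P$ or $\chi=S$,
$$\int\frac\alpha\Lambda\chi_s^2\,ds=\int\frac\alpha\Lambda P_0^2\big[(\chi/P_0)_s\big]^2ds-\int\frac{(\alpha P_{0,s}/\Lambda)_s}{P_0}\,\chi^2ds .$$
Since $P_{0,s}=r^2D$, Eq. (2) gives
$$\frac{(\alpha P_{0,s}/\Lambda)_s}{P_0}=-\frac{\alpha\kappa}\Lambda+\frac{12\alpha}{\Lambda^2}\Big(\frac{3N}{r^2}-v\Big).$$
Dropping the non-negative terms leaves
$$q_1\ge\int\frac\alpha{\Lambda^2}\big[d_1P^2+d_2S^2-4\sqrt6\,k\sqrt N\,PS\big]ds,$$
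$$d_1=6+12Z+\frac{36m}{r^3},\qquad d_2=d_1-2N+\Lambda\Theta .$$

Lemma 1 gives $Z\ge0$ and $\Lambda\Theta\ge-4m/r-24m/r^3$. Hence $d_1\ge6(1+2Z)$ and $d_2\ge4(1+3Z)$, so that
$$d_1d_2\ge24(1+5Z)\ge24k^2 .$$
The bracket is therefore at least $(1-\sqrt N)(d_1P^2+d_2S^2)$. Since $1-\sqrt N\ge m/r$, Eq. (19) follows. ∎

**Lemma 5.** *There is a constant $K_*>0$, depending on the star, such that every admissible $y$ satisfies $K(y)\ge0$ and*
$$\langle x_0,y\rangle^2\le K_*K(y). \tag{20}$$
*For small $\delta$ one can take $K_*\lesssim M^{-3}$.*

*Proof.* The matter part of $\langle x_0,y\rangle$ is
$$J(a,e)=\int\big[kEP+3krEe_2+r^2Ea_1+3rEb\big]ds .$$
Insert $a_1=(a_1-\hat a)+\hat a$ and $e_2=(e_2-\hat e)+\hat e$, and integrate $b_s$ and $P_s$ by parts:
$$J=\int\big[r^2E(a_1-\hat a)+3krE(e_2-\hat e)+c_1P+c_2rb\big]ds,$$
$$c_1=kE+\frac{kr^2E}\Lambda-3\Big(\frac{krE}\Lambda\Big)_s,\qquad c_2=3E+\frac{3k^2r^2E}\Lambda-\frac6r\Big(\frac{r^2E}\Lambda\Big)_s .$$
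Since $E_s=D-2\sqrt Nu$, the quantity $\Lambda(|c_1|+|c_2|)$ is bounded by a constant times $r^2E+ru+r|D|$. Cauchy–Schwarz and (19) give $J^2\le K_*q$, with
$$K_*=\mathrm{const}\int\Big[r^2E^2+\frac rm\big(r^4E^2+r^2u^2+r^2D^2\big)\Big]dr .$$
This is finite, because $m/r^3>0$ at the origin and the field decays exponentially. For small $\delta$ the constant is universal, and (8) gives
$$K_*\lesssim M+\int(1+r^2)e^{-cMr}dr\lesssim M^{-3}.$$

It remains to handle $\mathrm{tr}\,\pi$. By (15), the gravitational component of $C^*\nu$ has trace $-\frac12\sqrt\gamma\,L\nu$. The operator $L$ has no square-integrable kernel, so it maps test functions onto a dense subspace of $L^2$, also within our sector. Choose test functions $\nu_j$ such that $y_j=y-C^*\nu_j$ has $\mathrm{tr}\,\pi_j\to0$ in $L^2$.

By (13), $K(y_j)=K(y)$ and $\langle x_0,y_j\rangle=\langle x_0,y\rangle$. By (11), $0\le q(a_j,e_j)\le K(y)+o(1)$. The metric part of $x_0$ is pure trace and square integrable, so $J(a_j,e_j)\to\langle x_0,y\rangle$. Passing to the limit in $J^2\le K_*q$ proves the lemma. ∎

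***Instability.*** We now assume the hypotheses of (A) and put $\lambda_*=(|V_0|/K_*)^{1/2}$.

*Evolution.* Let $h_{\mu\nu}$ be the spacetime metric perturbation, $B=e^{iwt}\delta\mathcal A$ and $U=(h,\mathrm{Re}\,B,\mathrm{Im}\,B)$. Define
$$\Gamma_\nu=\nabla^\mu h_{\mu\nu}-\tfrac12\nabla_\nu h^\mu{}_\mu,\qquad\Xi=\nabla^\mu\delta\mathcal A_\mu-h^{\mu\nu}\nabla_\mu\mathcal A_\nu .$$
Subtract $\nabla_{(\mu}\Gamma_{\nu)}$ from the linearized Ricci equation, and add $\nabla_\nu\Xi$ to the linearized Proca equation. This gives a system $\mathcal P(\partial_t)U=0$ with principal part $\Box$ and smooth, bounded, time-independent coefficients.

The Bianchi identity and the divergence of the Proca equation give a homogeneous wave system for $(\Gamma,\Xi)$. As usual [9], data that obey the constraints can thus be completed so that $\Gamma=\Xi=0$ for all $t$. We obtain a regular solution of the linearized Einstein–Proca equations with $x(0)=x_0$ and $y(0)=0$. By the standard energy estimates, each of its Sobolev norms grows at most exponentially.

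*Growth.* Set $y_1(t)=\int_0^ty\,dt'$ and
$$I(t)=K_*+2\langle x_0,y_1\rangle+K(y_1).$$
By (12), $\langle x,\tilde y\rangle=\langle x_0,\tilde y\rangle+K(y_1,\tilde y)$ for admissible $\tilde y$. Using also $K(y)+V(x)=V_0$, we find
$$\dot I=2\langle x,y\rangle,\qquad\ddot I=2K(y)-2V(x)=4K(y)+2|V_0| .$$
In particular $I\ge K_*$ and $\dot I>0$ for $t>0$.

By (20), the quadratic form $(\tau,\tilde y)\mapsto K_*\tau^2+2\tau\langle x_0,\tilde y\rangle+K(\tilde y)$ is non-negative. Cauchy–Schwarz for the vectors $(1,y_1)$ and $(0,y)$ gives $\dot I^2\le4IK(y)$. Hence $\frac{d^2}{dt^2}\log I\ge2|V_0|/I$.

Multiplying by $\dot I/I$ and integrating yields $\dot I^2\ge4\lambda_*^2I(I-K_*)$. Therefore
$$I\ge K_*\cosh^2\lambda_*t,\qquad\dot I\ge K_*\lambda_*\sinh2\lambda_*t .$$

By (12), the quantity $\langle x(t),y(T-t)\rangle+\langle x(T-t),y(t)\rangle$ is independent of $t$. Comparing $t=0$ with $t=T/2$ gives
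$$\mathcal Q(T):=\langle x_0,y(T)\rangle=\dot I(T/2)\ge K_*\lambda_*\sinh\lambda_*T. \tag{21}$$
The functional $\mathcal Q$ is linear in the perturbation, and it is gauge invariant by (13). This already proves exponential instability.

*The mode.* For large $\mathrm{Re}\,z$, the Laplace transform $\tilde U(z)$ solves $\mathcal P(z)\tilde U=f_0+zf_1$, with $f_0,f_1$ fixed by the initial data. At spatial infinity the elliptic operator $\mathcal P(z)$ tends to
$$\Delta-z^2\ \text{ on }h,\qquad\Delta-1-(z\mp iw)^2\ \text{ on }B,\bar B .$$
These limits are invertible when $\mathrm{Re}\,z>0$, so $\mathcal P(z):H^2\to L^2$ is Fredholm there. It is invertible for large real $z$, by coercivity. By the analytic Fredholm theorem, $\tilde U$ extends meromorphically to $\mathrm{Re}\,z>0$. So does the Laplace transform $\tilde{\mathcal Q}$ of $\mathcal Q$, since $y$ is a first-order differential expression in $U$.

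Landau's theorem [10] states that the Laplace transform of a non-negative function is singular at its abscissa of convergence. By (21), $\tilde{\mathcal Q}$ therefore has a pole at some real $\lambda\ge\lambda_*$. Define
$$U_0(t)=\operatorname*{Res}_{z=\lambda}\,e^{zt}\tilde U(z),$$
which is $e^{\lambda t}$ times a polynomial in $t$.

The operators $\mathcal P$, $\Gamma$ and $\Xi$ send $\tilde U(z)$ to polynomials in $z$, so they annihilate $U_0$. Thus $U_0$ solves the linearized Einstein–Proca equations. Its coefficients solve a finite triangular chain of elliptic equations with operator $\mathcal P(\lambda)$. The limit of this operator has an exponentially decaying Green's function, so the coefficients are smooth and decay exponentially. Evaluated on $U_0$, the functional $\mathcal Q$ is $\operatorname{Res}_{z=\lambda}e^{zt}\tilde{\mathcal Q}(z)\not\equiv0$.

In the $\ell=2$ sector, the generator $\xi$ of a pure gauge perturbation $\delta_\xi$ is fixed by $h$ through the Regge–Wheeler formulae [11]. These are of first order, with polynomially bounded coefficients at large $r$. If $h$ decays exponentially then so does $\xi$, and $\mathcal Q$ vanishes on $\delta_\xi$ by (13). Hence $U_0$ is not pure gauge.

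Let $j$ be the largest integer for which $U_j=(\partial_t-\lambda)^jU_0$ is not pure gauge. Write $U_{j+1}=\delta_\xi$, and set $\zeta=\int_0^te^{\lambda(t-t')}\xi(t')\,dt'$. Then $U_j-\delta_\zeta$ is annihilated by $\partial_t-\lambda$. It is smooth, decays exponentially and is not pure gauge, so it is a growing quadrupolar mode. This proves (A).

For small $\delta$, Lemma 2 gives $2m/r\le\frac14$, and Lemmas 2 and 3 give $-V_0\gtrsim\mathcal W\gtrsim M^3$. With Lemma 5,
$$\lambda^2\ge|V_0|/K_*\gtrsim M^6 .$$
This proves (B). ∎

***Discussion and Outlook.*** The proof suggests why Newtonian studies miss this instability. At Newtonian order, the deformation (16) multiplies the hedgehog by a constant, symmetric, trace-free matrix. With a real coefficient it deforms the density and lowers the energy (Lemma 3). With an imaginary coefficient it generates the $U(3)$ symmetry of the Newtonian theory [5], and costs no energy.

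Relativity breaks that symmetry. Lemma 4 shows that the cost becomes positive, in agreement with the ordering of the fine-structure levels of a vector field around a black hole [12]. Positive kinetic energy and negative potential energy then force growth.

In physical units, the mode has an e-folding time of at most $c^{-1}\mu^{-1}(G\mu M)^{-3}$. The Newtonian dynamical time is of order $\mu^{-1}(G\mu M)^{-2}$, so the bound is compatible with Newtonian stability [4] and with the growing lifetimes seen in [5]. A quadrupolar mode would also fit the two-centre shape that appears first in the evolutions of [3], even when reflection symmetry is imposed.

The result has limits. It is linear, and it applies to any fundamental PS; for their existence we rely on the numerical construction in [2]. We have not evaluated $\delta_0$ or $c$, and we do not prove a matching upper bound on $\lambda$. For more compact stars with $2m/r\le\frac14$, part (A) offers a test that requires only solving the linear equation (17) and evaluating (18).
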